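\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\NE}{\nearrow}
\newcommand{\SE}{\searrow}
\newcommand{\SW}{\swarrow}
\newcommand{\NW}{\nwarrow}
\newcommand{\field}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Split}{\mathsf{Split}}
\newcommand{\Dep}{\mathsf{Dep}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sD}{\mathsf{D}}

\begin{document}

\title{Splittings of semisimple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
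Dendriform algebras, quadri-algebras and octo-algebras are associative algebras whose
product is split into $2$, $4$ and $8$ operations. We study all the splittings of a fixed
semisimple algebra. Up to conjugation there are finitely many dendriform structures,
indexed by real Schur roots of quivers. The quadri-algebra structures have moduli, but
form a smooth scheme over $\ZZ$. Those with given horizontal and vertical dendriform
structures are parametrized by open subsets of products of Grassmannians, and for the
algebra $\field^n$ we describe them all in terms of pairs of trees. For octo-algebras the
answer is as complicated as it can be: up to a smooth factor, every affine scheme of finite
type over $\ZZ$ is open and closed in the scheme of octo-algebra structures on some $\ZZ^n$.
The same holds for all further splittings.
\end{abstract}
\maketitle

\section*{Introduction}

Loday's dendriform algebras~\cite{L} arise by cutting an associative product in two.
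Aguiar and Loday~\cite{AL} cut it a second time and obtained quadri-algebras, and
Leroux~\cite{Ler} cut it a third time and obtained octo-algebras. The free quadri-algebra
is now well understood: the conjectures of~\cite{AL} were proved by Vallette~\cite{V} and
Foissy~\cite{F}. Much less is known about the converse problem. Given an associative
algebra, in how many ways can its product be split? Given two dendriform structures on it,
when are they the horizontal and vertical structures of a quadri-algebra? The existing
classifications are mostly lists in very small dimension; see the survey~\cite{Rik}.

We take up these questions for semisimple algebras. The answer changes in nature at each
step. One splitting is discrete, two splittings move in smooth families, and three
splittings can encode any system of polynomial equations with integer coefficients. In
particular, quadri-algebras are the last member of the series whose structures on
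semisimple algebras are unobstructed.

In Section~\ref{S:split} we define splittings of any order and translate them into algebras
with commuting derivations.

In Section~\ref{S:dend} we deduce that dendriform structures on a semisimple algebra come
from exceptional representations of quivers. This is a preparation for what follows.

In Section~\ref{S:quadri} we prove that the scheme of quadri-algebra structures is smooth
and compute its dimension (Theorem~\ref{T:smooth}). We describe the structures with given
horizontal and vertical parts (Theorem~\ref{T:fiber}), and make this completely explicit
for the algebra $\field^n$ (Theorem~\ref{T:trees}).

In Section~\ref{S:octo} we prove universality for octo-algebras and all higher splittings
(Theorem~\ref{T:murphy}). The key point is that a morphism of quadri-algebras gives rise to
an octo-algebra, and that under suitable hypotheses the two have the same deformations.

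In Section~\ref{S:questions} we state what remains open.

\section{Splittings of associativity}\label{S:split}

\subsection{Definition}\label{S:def}
Throughout, $K$ is a commutative ring and $\field$ is a field. Let $A$ be an associative
$K$-algebra and $[p]=\{1,\ldots,p\}$. Given bilinear operations $\circ_S$ on $A$, one for
each $S\subseteq[p]$, put
\[ \circ_{I,J}:=\sum_{J\subseteq S\subseteq[p]\setminus I}\circ_S \]
for disjoint $I,J\subseteq[p]$. The operations form a {\em $p$-splitting} of $A$ if their sum
$\circ_{\emptyset,\emptyset}$ is the product of $A$ and
\begin{equation}\label{E:axiom}
(x\circ_{I,J}y)\circ_{I\cup J,\,H}z=x\circ_{I,\,J\cup H}(y\circ_{J,H}z)
\end{equation}
whenever $[p]$ is the disjoint union of $I$, $J$ and $H$. There are $2^p$ operations and
$3^p$ axioms. A {\em morphism} of splittings is a linear map preserving all the operations.

For $p=1$ we get a dendriform algebra, with ${\prec}=\circ_\emptyset$ and
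${\succ}=\circ_{\{1\}}$. For $p=2$ we get the nine axioms of a quadri-algebra~\cite{AL}, with
\[ {\NW}=\circ_\emptyset\,,\quad {\NE}=\circ_{\{1\}}\,,\quad
   {\SW}=\circ_{\{2\}}\,,\quad {\SE}=\circ_{\{1,2\}}\,. \]
For $p=3$ we get an octo-algebra. In general these are the algebras over the $p$-th power of
the dendriform operad for the product studied in~\cite{EG,V}.

Note that
\begin{equation}\label{E:leibniz}
\circ_{I,J}=\circ_{I\cup\{i\},\,J}+\circ_{I,\,J\cup\{i\}} \qquad\text{for } i\notin I\cup J\,.
\end{equation}
By descending induction, \eqref{E:axiom} therefore holds for all pairwise disjoint
$I$, $J$, $H$.

\subsection{The scheme of splittings}
Let $A$ be a ring which is free of finite rank over $\ZZ$, and write $A_K=A\otimes K$. The
axioms are polynomial equations in the structure constants. They define an affine scheme
$\Split_p(A)$ of finite type over $\ZZ$, whose $K$-points are the $p$-splittings of $A_K$.

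\subsection{Cubical algebras}
A {\em $p$-cubical algebra} is an associative algebra
$B=\bigoplus_{I\subseteq[p]}B_I$ with commuting derivations $d_1,\ldots,d_p$ such that:
\begin{itemize}
\item $B_IB_J\subseteq B_{I\cup J}$ if $I\cap J=\emptyset$, and $B_IB_J=0$ otherwise;
\item $d_iB_I\subseteq B_{I\cup\{i\}}$ if $i\notin I$, and $d_iB_I=0$ otherwise.
\end{itemize}
Write $d_I=\prod_{i\in I}d_i$. We say that $B$ is a {\em model} of $A$ if $B_\emptyset=A$
and each $d_I:A\to B_I$ is bijective.

For $p=1$, the next statement is the known description of dendriform algebras by bijective
derivations, or invertible $\mathcal{O}$-operators~\cite{BGN}. Bai~\cite{B} uses such
operators to pass from each kind of splitting to the next one.

\subsection{Proposition}\label{P:model}
{\em The formula
\begin{equation}\label{E:model}
d_Ix\cdot d_Jy=d_{I\cup J}(x\circ_{I,J}y) \qquad (I\cap J=\emptyset)
\end{equation}
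gives a bijection between $p$-splittings of $A$ and $p$-cubical models of $A$, up to
isomorphisms that are the identity on $A$.}
\begin{proof}
Given a splitting, let $B_I$ be a copy of $A$, with elements written $d_Ix$, and
use~\eqref{E:model} to define the product. Associativity is~\eqref{E:axiom} and the Leibniz
rule is~\eqref{E:leibniz}. Given a model, use~\eqref{E:model} to define $\circ_{I,J}$. The
Leibniz rule gives~\eqref{E:leibniz}, so $\circ_{I,J}$ is the required sum of the operations
$\circ_S:=\circ_{[p]\setminus S,\,S}$. Associativity gives~\eqref{E:axiom}.
\end{proof}

Each {\em direction} $i\in[p]$ determines a dendriform structure, with model
$A\oplus B_{\{i\}}$. For $p=2$, directions $1$ and $2$ give the horizontal structure
$(\prec,\succ)$ and the vertical structure $(\wedge,\vee)$ of~\cite{AL}.

We often use the following remark. The image of an idempotent endomorphism of a finitely
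generated projective $K$-module has locally constant rank. Prescribing this rank, and in
particular asking that the image be zero, is therefore an open and closed condition
on $\Spec K$.

\subsection{Lemma}\label{L:trivial}
{\em If $A$ has a unit, then $\Split_p(A)$ is isomorphic to an open and closed subscheme of
$\Split_{p+1}(A)$.}
\begin{proof}
A $p$-splitting is the same as a $(p+1)$-splitting with $\circ_S=0$ whenever $p+1\in S$.
Write a $(p+1)$-cubical model as $B'\oplus M$, where $M$ is the sum of the components whose
index contains $p+1$. The condition says that $B'M=0$. The left annihilator of $M$ in $B'$
is stable under $d_1,\ldots,d_p$, so this is equivalent to $A_KM=0$, that is, to $1_AM=0$.
This is an open and closed condition.
\end{proof}

\section{Dendriform structures}\label{S:dend}

\subsection{Bimodules and quivers}\label{S:bimod}
In this section and the next,
\[ A=\prod_{u=1}^r\Mat_{n_u}(\ZZ)\,. \]
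Every finite dimensional semisimple algebra over an algebraically closed field $\field$ has
the form $A_\field$. Adjoining a new unit to $A_K$ gives
\[ R=\prod_{u=0}^r\Mat_{n_u}(K)\,,\qquad n_0=1\,. \]
An $A_K$-bimodule is a unital $R$-bimodule, and so has the form
\[ M=\bigoplus_{u,v=0}^r\Mat_{n_u\times n_v}(K)\otimes E_{uv} \]
for some $K$-modules $E_{uv}$. If $M$ is finitely generated and projective over $K$, its
{\em type} is the matrix $a$ with entries $a_{uv}=\rank E_{uv}$. The type is locally
constant on $\Spec K$. We view $a$ as the quiver with vertices $0,\ldots,r$ and $a_{uv}$
arrows $u\to v$. After a choice of bases of the $E_{uv}$, an element of $M$ is a
representation of this quiver with dimension vector $(1,n_1,\ldots,n_r)$.

The elements of $M$ that commute with $R$ form the direct summand
$M^R=\bigoplus_u 1\otimes E_{uu}$. Since $R$ is separable, every derivation $d:A_K\to M$ is
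inner:
\[ dx=[m,x]=mx-xm \quad\text{for some } m\in M\,. \]
The trace of the $(u,u)$ block maps $M$ onto $E_{uu}$ and vanishes on commutators with $R$.
So if $d$ is bijective, then all $E_{uu}$ vanish and $m$ is unique.

A dimension vector is a {\em real Schur root} of a quiver if there is a representation $m$ of
that dimension with $\End(m)=\field$ and $\Ext^1(m,m)=0$~\cite{Kac}. Such a representation
is called {\em exceptional}. Whether one exists can be decided by the methods of
Schofield~\cite{Sch}.

\subsection{Theorem}\label{T:dend}
{\em The scheme $\Split_1(A)$ is smooth over $\ZZ$. Over an algebraically closed field
$\field$, it is a finite union of open orbits under conjugation by $A_\field^\times$. The
orbits correspond bijectively to the quivers on $\{0,\ldots,r\}$ for which
$(1,n_1,\ldots,n_r)$ is a real Schur root.}
\begin{proof}
Fix a type $a$ with zero diagonal and a bimodule $M$ of this type over $\ZZ$. Let $P$ be the
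open subscheme of the affine space $M$ on which $[m,-]:A\to M$ is bijective. By
Proposition~\ref{P:model}, $P$ classifies the dendriform structures of type $a$ together with
an isomorphism of their bimodule with $M$. It is thus a Zariski locally trivial principal
bundle over the part of $\Split_1(A)$ of type $a$, with group
$\Aut(M)=\prod\mathsf{GL}_{a_{uv}}$. Hence that part is smooth.

Over $\field$ there is the standard exact sequence~\cite{Rin}
\[ 0\to\End(m)\to R\xrightarrow{\ [m,-]\ }M\to\Ext^1(m,m)\to 0\,. \]
As $R=\field 1\oplus A_\field$, the points of $P$ are the exceptional representations. At
such a point the orbit map of $R^\times$ has surjective differential, so the orbit is open
in $M$. Two open orbits must meet, so $P$ is empty or a single orbit. Conjugating $m$ has the
effect of conjugating the dendriform structure, and conjugation preserves the type. Finally,
there are finitely many types with $\dim M=\dim A_\field$.
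\end{proof}

The same linear maps $[m,-]$ underlie the linear free divisors of Buchweitz and
Mond~\cite{BM}.

\subsection{Example. Matrix algebras}\label{Ex:matrix1}
For $A=\Mat_n$ we need $a_{01}+a_{10}=n$. If both numbers were positive, the trace along an
oriented cycle would be a nonconstant invariant, which is incompatible with an open orbit.
So over an algebraically closed field the only dendriform structures are the two obvious
ones, ${\prec}=0$ and ${\succ}=0$.

\subsection{Trees}\label{S:trees1}
Let $A=\ZZ^n$. We regard $x\in A_K$ as a function on $\{0,\ldots,n\}$ with $x(0)=0$, and
define $[u,v]\in A_K^*$ by
\[ \langle[u,v],x\rangle=x(v)-x(u)\,. \]
Suppose that $\Spec K$ is connected and that $d=[m,-]$ is bijective. We have
\[ dx=\sum_{u\neq v}\langle[u,v],x\rangle\,m_{uv}\,, \]
where $m_{uv}\in E_{uv}$ are the components of $m$. Each $E_{uv}$ is projective and generated
by $m_{uv}$, so it is zero or free on $m_{uv}$. The map $d$ is bijective exactly when the
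forms $[u,v]$ attached to the arrows are a basis of $A_K^*$, that is, when the quiver is a
spanning tree. Therefore $\Split_1(\ZZ^n)$ is a disjoint union of $2^n(n+1)^{n-1}$ copies of
$\Spec\ZZ$, one for each oriented tree on $\{0,\ldots,n\}$. By~\eqref{E:model}, the operations
are determined by
\begin{equation}\label{E:tree-ops}
\langle\zeta,x\succ y\rangle=x(u)\langle\zeta,y\rangle\,,\qquad
\langle\zeta,x\prec y\rangle=\langle\zeta,x\rangle\,y(v)\,,
\end{equation}
where $\zeta=[u,v]$ and $u\to v$ runs over the arrows of the tree.

For $n=2$ there are seven isomorphism classes. Five of them have both operations nonzero, in
agreement with the tables in~\cite{Rik}. Gubarev~\cite{G} found the same enumeration by trees
for Baxter operators of nonzero weight on $\field^n$.

\section{Quadri-algebra structures}\label{S:quadri}

\subsection{Intertwining two dendriform structures}
Fix two dendriform structures on $A_K$, given by bijective derivations
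$d_i=[m_i,-]:A_K\to M_i$ for $i=1,2$. Consider the bimodule
\[ L:=(M_1\otimes_RM_2)\oplus(M_2\otimes_RM_1)\oplus M_1\oplus M_2 \]
and its element
\[ F:=m_1\otimes m_2-m_2\otimes m_1+m_2-m_1\,. \]

\subsection{Lemma}\label{L:theta}
{\em Let $N$ be an $R$-bimodule. The $2$-cubical structures on
$A_K\oplus M_1\oplus M_2\oplus N$ that extend the given bimodule structures and derivations
correspond bijectively to the bimodule maps $\theta:L\to N$ with $\theta(F)\in N^R$. The
products $M_1\times M_2\to N$ and $M_2\times M_1\to N$ are given by $\theta$, and}
\begin{align}
d_1y&=\theta(m_1\otimes y-y\otimes m_1+y) &&(y\in M_2)\,,\label{E:d1}\\
d_2y&=\theta(m_2\otimes y-y\otimes m_2+y) &&(y\in M_1)\,.\label{E:d2}
\end{align}
\begin{proof}
Associativity says that the two products come from bimodule maps on the tensor products. A
map $d_1:M_2\to N$ satisfies the Leibniz rule if and only if $d_1-[m_1,-]$ is a bimodule map,
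and similarly for $d_2:M_1\to N$. These four bimodule maps are the components of $\theta$.
It remains to express that $d_1$ and $d_2$ commute on $A_K$. By the Leibniz rule and the
Jacobi identity,
\[ (d_1d_2-d_2d_1)x=\bigl[\,d_1m_2-d_2m_1-[m_1,m_2]\,,\,x\,\bigr]=[\theta(F),x]\,.\qedhere \]
\end{proof}

For square matrices of the same size, write $\langle a,c\rangle=\sum_{u,v}a_{uv}c_{uv}$.

\subsection{Theorem}\label{T:smooth}
{\em The scheme $\Split_2(A)$ is smooth over $\ZZ$. At a point where the bimodules
$B_{\{1\}}$, $B_{\{2\}}$, $B_{\{1,2\}}$ have types $a$, $b$, $c$, its relative dimension is}
\[ \rank A+\tr c+\langle ab+ba+a+b,\,c\rangle
   -\langle a,a\rangle-\langle b,b\rangle-\langle c,c\rangle\,. \]
\begin{proof}
Fix bimodules $M_1$, $M_2$, $N$ over $\ZZ$ of types $a$, $b$, $c$. Each has the same rank
as~$A$, and $L$ has type $ab+ba+a+b$. In the affine space of triples
\[ (m_1,m_2,\theta)\in M_1\times M_2\times\Hom_{R\text{-}R}(L,N)\,, \]
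let $P^\circ$ be the open subscheme on which the maps $d_1:A\to M_1$, $d_2:A\to M_2$
and~\eqref{E:d1} are bijective. Let $P$ be the zero fiber of
\[ \Theta:P^\circ\to N/N^R\,,\qquad (m_1,m_2,\theta)\mapsto\theta(F)\,. \]
By Lemma~\ref{L:theta}, $P$ classifies the quadri-algebra structures of the given types
together with isomorphisms of their three bimodules with $M_1$, $M_2$, $N$.

As a function of $m_2$, the element $\theta(F)$ is affine, and its linear part is the
bijection~\eqref{E:d1}. So $\Theta$ has surjective differential at every point. Hence $P$ is
smooth over $\ZZ$, of relative dimension
\[ 2\rank A+\langle ab+ba+a+b,\,c\rangle-(\rank A-\tr c)\,. \]
Now $P$ is a Zariski locally trivial principal bundle over the part of $\Split_2(A)$ of the
given types. Its group $\Aut(M_1)\times\Aut(M_2)\times\Aut(N)$ is smooth of relative
dimension $\langle a,a\rangle+\langle b,b\rangle+\langle c,c\rangle$. The result follows.
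\end{proof}

We return to two fixed dendriform structures on $A_K$. Let $U$ be the quotient of $L$ by the
sub-bimodule generated by $[F,R]$, and define
\[ \partial:A_K\to U\,,\qquad \partial x=m_1\otimes d_2x-d_2x\otimes m_1+d_2x\,. \]
Write $U=\bigoplus\Mat_{n_u\times n_v}(K)\otimes U_{uv}$.

\subsection{Theorem}\label{T:fiber}
{\em The quadri-algebra structures on $A_K$ with the given horizontal and vertical
dendriform structures correspond bijectively to the quotient bimodules $\theta:U\to N$ for
which $\theta\partial$ is bijective. Over a field, they form an open subscheme of a disjoint
union of products of Grassmannians of the spaces $U_{uv}$.}
\begin{proof}
The maps $\theta$ of Lemma~\ref{L:theta} are those that factor through $U$, and
$d_1d_2=\theta\partial$ by~\eqref{E:d1}. So the cubical algebra is a model exactly when
$\theta\partial$ is bijective. In that case $\theta$ is onto. A quotient bimodule of $U$ is
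a choice of a quotient of each $U_{uv}$, and bijectivity of $\theta\partial$ is an open
condition.
\end{proof}

\subsection{Example. Matrix algebras}
Let $A=\Mat_n$ and let $\field$ be algebraically closed. By Example~\ref{Ex:matrix1}, each
$M_i$ is a copy of $A_\field$ with zero action on one side. If the side is the same for both,
then $L=M_1\oplus M_2$ and $\partial$ is bijective. This gives one structure. If the sides
differ, then $U$ is the sum of the regular bimodule $A_\field$ and a copy of $A_\field$ with
both actions zero, and $\partial$ projects bijectively to each summand. The first summand is
simple, so these two projections are the only admissible quotients. Altogether,
$\Mat_n(\field)$ carries exactly six quadri-algebra structures.

\subsection{Routes}\label{S:routes}
Let $A=\ZZ^n$, and let $T_1$ and $T_2$ be oriented trees on $\{0,\ldots,n\}$. A {\em route}
from $u$ to $v$ is either an arrow $u\to v$ of one of the trees, or a path $u\to w\to v$
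made of one arrow of each tree, in either order. If the route $\rho$ uses the arrow $s\to t$
of $T_2$, put $[\rho]=[s,t]\in A_K^*$. If $\rho$ is a single arrow of $T_1$, put $[\rho]=0$.
Define submodules $Z_{uv}\subseteq A_K^*$ as follows:
\begin{itemize}
\item for $u\neq v$, $Z_{uv}$ is spanned by the differences $[\rho]-[\rho']$ of two routes
from $u$ to $v$;
\item $Z_{uu}$ is spanned by the elements $[\rho]$, for routes $\rho$ from $u$ to $u$.
\end{itemize}

\subsection{Theorem}\label{T:trees}
{\em The quadri-algebra structures on $K^n$ with horizontal tree $T_1$ and vertical tree
$T_2$ correspond bijectively to the decompositions
\[ A_K^*=\bigoplus_{u,v}N_{uv} \quad\text{with}\quad N_{uv}\subseteq Z_{uv}\,. \]
The operations are determined by~\eqref{E:tree-ops} for the two trees, and by}
\begin{equation}\label{E:quadri-ops}
\langle\zeta,x\SE y\rangle=x(u)\langle\zeta,y\rangle\,,\qquad
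\langle\zeta,x\NW y\rangle=\langle\zeta,x\rangle\,y(v)\qquad(\zeta\in N_{uv})\,.
\end{equation}
\begin{proof}
The arrows $h$ of $T_1$ form a basis of $M_1$, and $m_1$ is their sum. The same goes for the
arrows $g$ of $T_2$. So $L$ has a basis indexed by the routes, namely the elements
\[ h\otimes g\,,\quad -g\otimes h\,,\quad -h\,,\quad g\,, \]
where the arrows in a tensor are consecutive. In this basis
\[ F=\sum_\rho\rho \qquad\text{and}\qquad \partial x=\sum_\rho\langle[\rho],x\rangle\,\rho\,. \]
Passing to $U$ sets the sum of the routes from $u$ to $v$ equal to zero, for each $u\neq v$.
Thus $U_{uv}$ is free, and its dual consists of the weightings $\omega$ of the routes from
$u$ to $v$, with total weight zero if $u\neq v$. The transpose of $\partial$ sends $\omega$
to $\sum\omega(\rho)[\rho]$, so it maps $U_{uv}^*$ onto $Z_{uv}$.

This map is also injective. Indeed, distinct routes from $u$ to $v$ use distinct arrows of
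$T_2$, and the corresponding forms are part of a basis of $A_K^*$. At most one of the routes
uses no arrow of $T_2$. This happens only when $u\neq v$, and then its weight is determined
by the others.

The bijection is now the dual of Theorem~\ref{T:fiber}: the summand $N_{uv}$ is the dual of
the $(u,v)$ component of $B_{\{1,2\}}$. Formulas~\eqref{E:quadri-ops} restate
$d_1d_2(x\SE y)=x\cdot d_1d_2y$ and $d_1d_2(x\NW y)=d_1d_2x\cdot y$.
\end{proof}

\subsection{Corollary}
{\em Two dendriform structures on $\field^n$ are the horizontal and vertical structures of a
quadri-algebra if and only if $\sum_{u,v}Z_{uv}=A_\field^*$. Every connected component of
$\Split_2(\ZZ^n)_\field$ is an open subset of a product of Grassmannians.}
\begin{proof}
If the $Z_{uv}$ span, choose the $N_{uv}$ one after another, each as a complement in $Z_{uv}$
to its intersection with the sum of the previous ones. The converse is clear. Once the trees
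and the dimensions of the $N_{uv}$ are fixed, the directness of the sum is an open condition.
\end{proof}

\subsection{Examples}
Let $T_1=\{0\to1,\ 1\to2\}$ and $T_2=\{0\to1,\ 2\to0\}$. Only $Z_{01}$ is nonzero, and it has
dimension $1$. No quadri-algebra induces these two dendriform structures on $\field^2$.

At the other extreme, let $T_1$ consist of all the arrows $i\to0$ and $T_2$ of all the arrows
$0\to i$, for $1\leq i\leq n$. Then $Z_{00}=A_\field^*$, $Z_{ii}=\field[0,i]$, and the other
$Z_{uv}$ vanish. The structures are
\[ x\SE y=x\NW y=-\,x\SW y=\pi(xy)\,,\qquad x\NE y=xy-\pi(xy)\,, \]
where $\pi$ is any linear projection of $\field^n$ whose kernel is an ideal. They form affine
spaces of dimensions $s(n-s)$, where $s$ is the rank of $\pi$. As $\field^n$ has finitely many
automorphisms, for $n\geq2$ we get continuous families of nonisomorphic quadri-algebras with
the same horizontal and vertical structures.

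\section{Octo-algebras and higher splittings}\label{S:octo}

\subsection{Theorem}\label{T:murphy}
{\em Let $S$ be an affine scheme of finite type over $\ZZ$. There are integers $n$, $a$, $b$
such that, for every $p\geq3$, the scheme $S\times\GG_m^a\times\AA^b$ is isomorphic to an
open and closed subscheme of $\Split_p(\ZZ^n)$.}

\smallskip
In particular, octo-algebra structures satisfy Murphy's law in the sense of
Vakil~\cite{Vak}. The proof has three steps. We turn morphisms of quadri-algebras into
octo-algebras, then linear dependence relations into morphisms of quadri-algebras, and
finally polynomial equations into linear dependence relations. The last step is a version of
the classical construction of von Staudt, on which Mn\"ev's universality theorem
rests~\cite{M,LV}. We give the form of it that we need.

\subsection{The cylinder of a morphism}\label{S:cylinder}
Let $Q$ and $Q'$ be $K$-algebras with units $e$ and $e'$, and let $f:Q\to Q'$ be a unital
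homomorphism. A splitting of $Q$ is {\em right unital} if $e$ is a right unit of its model.

Suppose given right unital $p$-splittings of $Q$ and $Q'$, with models $\hat Q$ and $\hat Q'$.
Extend $f$ to a linear map $\hat f:\hat Q\to\hat Q'$ by $\hat fd_I=d_If$. By~\eqref{E:model},
$f$ is a morphism of splittings exactly when $\hat f$ is multiplicative. Assume that it is.
Let $B'=\hat Q\times\hat Q'$, and make $M=\hat Q\oplus\hat Q'$ into a $B'$-bimodule by
\[ (x,y)\cdot(s,t)=(0,\hat f(x)t)\,,\qquad (s,t)\cdot(x,y)=(sx,ty)\,. \]
Define
\[ d:B'\to M\,,\qquad d(x,y)=(x,\,y-\hat fx)\,. \]
This map is bijective and commutes with $d_1,\ldots,d_p$. It is a derivation, since
\[ \bigl(xx',(y-\hat fx)y'\bigr)+\bigl(0,\hat f(x)(y'-\hat fx')\bigr)
   =\bigl(xx',yy'-\hat f(xx')\bigr)\,. \]
So $B'\oplus M$, with $M^2=0$ and $d_{p+1}=d$, is a $(p+1)$-cubical model of $Q\times Q'$. We
call the resulting splitting the {\em cylinder} of $f$. Its dendriform structure in
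direction $p+1$ depends only on the homomorphism of associative algebras $f$. We denote that
structure by $C_f$.

For an arbitrary $(p+1)$-cubical model $B$ of $Q\times Q'$, write $B=B'\oplus M$ as in the
proof of Lemma~\ref{L:trivial}, and let $d=d_{p+1}$. Consider the following conditions, all
of which hold for a cylinder.
\begin{enumerate}
\item[(a)] $e+e'$ is a right unit of $B$.
\item[(b)] $eB'e'=e'B'e=0$.
\item[(c)] $e'M=0$ and $eMe=0$.
\item[(d)] The dendriform structure in direction $p+1$ is $C_f$.
\end{enumerate}

\subsection{Proposition}\label{P:cylinder}
{\em The cylinder is a bijection from the pairs of right unital $p$-splittings of $Q$ and
$Q'$ for which $f$ is a morphism, to the $(p+1)$-splittings of $Q\times Q'$ that satisfy
{\rm(a)--(d)}.}
\begin{proof}
The two $p$-splittings can be recovered from $B'$, so the map is injective. Let $B$ satisfy
(a)--(d), and put $\hat Q=B'e$ and $\hat Q'=B'e'$. By (a) and (b), $B'$ is the direct product
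of these two algebras. For $y\in\hat Q$ and $i\leq p$ we have $ye'=0$, so
\[ (d_iy)e'=-y(d_ie')e'=-ye(d_ie')e'=0 \]
by (b). Thus $\hat Q$ is stable under $d_i$, and so is $\hat Q'$ by symmetry. They are
therefore models of right unital $p$-splittings of $Q$ and $Q'$. Define the linear map
$\hat f$ as above. Condition (c) gives
\begin{equation}\label{E:zero}
\hat Q'\cdot M=0 \qquad\text{and}\qquad \hat Q\cdot Me=0\,.
\end{equation}
Condition (d) gives
\begin{equation}\label{E:degree0}
x\cdot de'=d(fx) \qquad\text{and}\qquad x\cdot d(e+e')=0 \qquad (x\in Q)\,.
\end{equation}

We first observe that
\begin{equation}\label{E:root}
x\cdot dz=0 \qquad\text{if } x\in\hat Q\,,\ z\in\hat Q' \text{ and } e'z=0\,.
\end{equation}
Indeed, $ez=0$ by (b), so $dx\cdot z=dx\cdot(e+e')z=0$ by (a). Now apply $d$ to $xz=0$.

The element $z=d_ie'$ lies in $\hat Q'$, and applying $d_i$ to $e'e'=e'$ shows that $e'z=0$.
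By~\eqref{E:root}, the map $x\mapsto x\cdot de'$ from $\hat Q$ to $M$ commutes with $d_i$ for
each $i\leq p$. So the first equation in~\eqref{E:degree0} extends to
\begin{equation}\label{E:fhat}
x\cdot de'=d(\hat fx) \qquad(x\in\hat Q)\,.
\end{equation}
Take any $z\in\hat Q'$. Applying~\eqref{E:root} to $z-e'z$, and then~\eqref{E:zero}
and~\eqref{E:fhat}, we obtain
\begin{equation}\label{E:left}
x\cdot dz=x\cdot d(e'z)=x\cdot de'\cdot z=d(\hat fx)\cdot z=d\bigl(\hat f(x)z\bigr)
\qquad(x\in\hat Q)\,.
\end{equation}
In particular, for $x,y\in\hat Q$,
\[ d\hat f(xy)=xy\cdot de'=x\cdot d(\hat fy)=d\bigl(\hat f(x)\hat f(y)\bigr)\,. \]
As $d$ is injective on $B'$, the map $\hat f$ is multiplicative. So $f$ is a morphism.

Finally, let $y\in\hat Q$. Since $y=ye$, equations~\eqref{E:degree0} and~\eqref{E:fhat} give
$y\cdot de=-y\cdot de'=-d(\hat fy)$. Hence
\[ d(y+\hat fy)=d(ye)-y\cdot de=dy\cdot e\in Me\,, \]
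and $\hat Q$ annihilates this element by~\eqref{E:zero}. The elements $d(y+\hat fy)$ and $dz$
span $M$. Together with~\eqref{E:zero} and~\eqref{E:left}, this shows that the left action of
$B'$ on $M=dB'$ is that of the cylinder. The right action is determined by the left action
and the Leibniz rule.
\end{proof}

Let $Q=K^V$ and $Q'=K^{V'}$ for finite sets $V$ and $V'$, and let $f$ be induced by a map
$\varphi:V'\to V$. Conditions (a)--(c) ask for the vanishing of images of idempotents, so they
are open and closed. So is (d), by~\ref{S:trees1}. The bijection of
Proposition~\ref{P:cylinder} is natural in $K$. Taking $p=2$, we conclude that {\em the scheme
of pairs of right unital quadri-algebra structures for which $f$ is a morphism is open and
closed in $\Split_3(\ZZ^{V\sqcup V'})$.}

\subsection{Doubled trees}\label{S:doubled}
Let $T$ be an oriented tree on $V$, with a root $r\in V$, and let $T^{op}$ be obtained by
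reversing its arrows. On $V\sqcup\{0\}$ consider the trees
\[ T_1=T\cup\{0\to r\}\,,\qquad T_2=T^{op}\cup\{0\to r\}\,. \]
There are two routes from $0$ to $r$. Between any other two distinct vertices there is at most
one. No route ends at $0$. From $u\in V$ to itself there is one route for each neighbor $w$
of $u$ in $T$. Thus $Z_{0r}=K[0,r]$, the module $Z_{uu}$ is spanned by the forms $[u,w]$, and
all other $Z_{uv}$ vanish.

Let $D\subseteq(K^V)^*$ be the free module spanned by the forms attached to the edges of $T$.
By Theorem~\ref{T:trees}, the quadri-algebra structures with trees $T_1$ and $T_2$ are the
decompositions
\begin{equation}\label{E:doubled}
D=\bigoplus_{u\in V}N_u\,,\qquad N_u\subseteq Z_{uu}\,.
\end{equation}
They are right unital, because neither tree has an arrow ending at $0$ and $Z_{u0}=0$ for
all $u$.

Let $(T',V',r')$ be a second such tree, with a decomposition $D'=\bigoplus N'_u$. Let
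$\varphi:V'\to V$ send $r'$ to $r$ and arrows of $T'$ to arrows of $T$. Put $\varphi(0)=0$.
The transpose of $f:K^V\to K^{V'}$ is $\varphi_*[u,v]=[\varphi u,\varphi v]$. We claim that
$f$ is a morphism of quadri-algebras if and only if
\begin{equation}\label{E:morphism}
\varphi_*N'_u\subseteq N_{\varphi u} \qquad\text{for all } u\in V'\,.
\end{equation}
Indeed, the product and the operations $\succ$, $\vee$, $\SE$ determine the structure.
By~\eqref{E:tree-ops} and~\eqref{E:quadri-ops}, each of these three operations is given by a
decomposition of the dual module indexed by the vertices. The summand of index $u$ consists
of the forms $\zeta$ with $\langle\zeta,x\circ y\rangle=x(u)\langle\zeta,y\rangle$ for all
$x$ and $y$. So $f$ preserves the operation exactly when $\varphi_*$ maps the summand of index
$u$ into that of index $\varphi u$. For $\succ$ and $\vee$ this holds by the assumption on
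$\varphi$. For $\SE$ it is~\eqref{E:morphism}.

\subsection{Linear dependence relations}
Let $E$ be a finite set containing a subset $E_0=\{\sX,\sY,\sO\}$ with three elements. A
{\em condition} is a pair $(w,G)$ with $w\in E$ and $G\subseteq E$. We also write it as
$w\in\langle G\rangle$.

Given a finite list $\mathcal C$ of conditions, let $\Dep(\mathcal C)$ be the following
scheme. A $K$-point consists of vectors $\Phi_w\in K^3$ for $w\in E$, with
$\Phi_\sX,\Phi_\sY,\Phi_\sO$ equal to the standard basis, and, for each condition $(w,G)$, of
scalars $(y_g)_{g\in G}$ such that
\begin{equation}\label{E:dep}
\Phi_w+\sum_{g\in G}y_g\Phi_g=0\,.
\end{equation}

\subsection{Proposition}\label{P:dep}
{\em Let $b$ be the number of conditions $(w,G)$ in $\mathcal C$ with $w\in E_0$. For some
$n$, the scheme $\Dep(\mathcal C)\times\AA^b$ is open and closed in $\Split_3(\ZZ^n)$.}
\begin{proof}
We construct a map of trees $\varphi:T'\to T$ as in~\ref{S:doubled}, and prescribe the ranks
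of the summands in the two decompositions. This is an open and closed condition.

{\em The target.} Let $T$ be the star with root $r$ and one arrow $r\to w$ for each $w\in E$.
We identify $D$ with $K^E$ by means of the basis $[r,w]$. Prescribe
\[ \rank N_w=1\ \ (w\in E_0)\,,\qquad N_w=0\ \ (w\in E\setminus E_0)\,. \]
Then $N_w=K[r,w]$ for $w\in E_0$, and $N_r$ is an arbitrary complement to $K^{E_0}$. In other
words, $N_r$ is the kernel of a projection $\Phi:K^E\to K^{E_0}=K^3$. This is the same as a
family of vectors $\Phi_w$ extending the standard basis.

{\em The source.} For a condition $(w,G)$, define a rooted tree $\Gamma(w,G)$ with vertices
labelled by vertices of $T$. Its root has label $w$ and a single child, labelled $r$. This
child has one child of its own for each $g\in G$:
\begin{itemize}
\item if $g\in E_0$, it is a leaf labelled $g$;
\item if $g\notin E_0$, it is the root of a new copy of $\Gamma(g,E_0)$.
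\end{itemize}
The second case does not arise in $\Gamma(g,E_0)$, so the recursion stops. Let $T'$ have a
root $r'$ labelled $r$, whose children are the roots of the trees $\Gamma(w,G)$ for the
conditions in $\mathcal C$. Each edge has exactly one endpoint labelled $r$, and we orient it
away from that endpoint. Let $\varphi$ be the labelling.

Prescribe $N'_{r'}=0$, and $\rank N'_u=1$ for $u\neq r'$. Write $\bar u$ for the parent of
$u$. The forms $[u,\bar u]$ are a basis of $D'$. In this basis the map
$\bigoplus N'_u\to D'$ is triangular, so it is bijective exactly when each diagonal component
$N'_u\to K[u,\bar u]$ is bijective. Hence the decompositions are those in which $N'_u$ is
spanned by a vector
\[ \nu_u=[u,\bar u]+\sum_{t\,:\,\bar t=u}y_t\,[u,t]\,, \]
with arbitrary and uniquely determined scalars $y_t$.

{\em The morphism.} We examine~\eqref{E:morphism} at the three kinds of vertices $u\neq r'$.
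\begin{itemize}
\item If $u$ is a leaf labelled $g\in E_0$, then $\varphi_*\nu_u=[g,r]\in N_g$. There is no
constraint.
\item If $u$ is the root of a tree $\Gamma(w,G)$ and $t$ is its child, then
$\varphi_*\nu_u=(1+y_t)[w,r]$. This forces $y_t=-1$ if $w\notin E_0$, and leaves $y_t$ free
if $w\in E_0$.
\item If $u$ is the child of the root of a tree $\Gamma(w,G)$, index the scalars of its
children by $G$. Then $\varphi_*\nu_u=[r,w]+\sum_{g\in G}y_g[r,g]$, and this lies in $N_r$
exactly when~\eqref{E:dep} holds.
\end{itemize}
For each auxiliary copy of $\Gamma(g,E_0)$, these equations have a unique solution, whatever
$\Phi$ is. What remains is one equation~\eqref{E:dep} for each condition in $\mathcal C$, and
$b$ free scalars. So the scheme of pairs of structures with these trees and ranks for which
$f$ is a morphism is $\Dep(\mathcal C)\times\AA^b$. Proposition~\ref{P:cylinder} and the
remark after it finish the proof.
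\end{proof}

\subsection{Proof of Theorem~\ref{T:murphy}}
By Lemma~\ref{L:trivial} and Proposition~\ref{P:dep}, it suffices to find $\mathcal C$ with
$\Dep(\mathcal C)\cong S\times\GG_m^a$.

Write each equation of $S$ as an equality of polynomials with nonnegative coefficients, and
introduce a new variable for each intermediate sum and product. This presents $S$ by
variables $t_0,\ldots,t_q$, the equations $t_0=0$ and $t_1=1$, and finitely many equations of
the form
\begin{equation}\label{E:elementary}
t_k=t_it_j+t_l\,.
\end{equation}
Let $E$ consist of $\sX$, $\sY$, elements $\sP_{ij}$ for $0\leq i,j\leq q$, and elements
$\sD_j$ for $0\leq j\leq q$, with $\sP_{00}=\sO$. We impose the following conditions in turn.
\begin{enumerate}
\item $\sO\in\langle\sP_{ij},\sX,\sY\rangle$ for $(i,j)\neq(0,0)$. This says that
$\Phi_{\sP_{ij}}=\lambda_{ij}(\xi_{ij},\eta_{ij},1)$ with $\lambda_{ij}$ invertible. We put
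$\xi_{00}=\eta_{00}=0$.
\item $\sX\in\langle\sP_{11},\sY,\sO\rangle$ and $\sY\in\langle\sP_{11},\sX,\sO\rangle$.
These say that $\xi:=\xi_{11}$ and $\eta:=\eta_{11}$ are invertible.
\item $\sX\in\langle\sD_j,\sY\rangle$ for all $j$. This says that
$\Phi_{\sD_j}=\mu_j(1,s_j,0)$ with $\mu_j$ invertible.
\item $\sP_{ii}\in\langle\sO,\sP_{11}\rangle$ for $i\geq2$. This says that
$(\xi_{ii},\eta_{ii})=(\xi t_i,\eta t_i)$ for a unique scalar $t_i$. The same holds for
$i=0,1$, with $t_0=0$ and $t_1=1$.
\item $\sP_{ij}\in\langle\sP_{ii},\sY\rangle$ and $\sP_{ij}\in\langle\sP_{jj},\sX\rangle$ for
$i\neq j$. These say that $(\xi_{ij},\eta_{ij})=(\xi t_i,\eta t_j)$.
\item $\sP_{1j}\in\langle\sO,\sD_j\rangle$ for all $j$. This says that $s_j\xi=\eta t_j$.
\item $\sP_{ik}\in\langle\sP_{0l},\sD_j\rangle$ for each equation~\eqref{E:elementary}. This
says that $\eta(t_k-t_l)=s_j\xi t_i$, which by (6) is~\eqref{E:elementary}.
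\end{enumerate}
In each condition, the vectors on the right are part of a basis of $K^3$ once that condition
and the previous ones hold. So the scalars $y_g$ in~\eqref{E:dep} are unique. A $K$-point of
$\Dep(\mathcal C)$ is thus the same as a $K$-point $(t_i)$ of $S$ together with arbitrary
units $\lambda_{ij}$, $\mu_j$, $\xi$, $\eta$. \qed

\subsection{Corollary}
{\em Let $\ell$ be a prime. Every dendriform or quadri-algebra structure on a product of
matrix algebras over $\mathbb F_\ell$ lifts to the $\ell$-adic integers. For some $n$, there
is an octo-algebra structure on $\mathbb F_\ell^{\,n}$ that does not even lift to
$\ZZ/\ell^2$.}
\begin{proof}
The first statement follows from Theorems~\ref{T:dend} and~\ref{T:smooth} by Hensel's lemma.
For the second, apply Theorem~\ref{T:murphy} to $S=\Spec\mathbb F_\ell$.
\end{proof}

\section{Open questions}\label{S:questions}

\subsection{Matrix blocks}
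For commutative $A$, Theorem~\ref{T:trees} lists all quadri-algebra structures. For general
$A$ our answer is less complete. Theorem~\ref{T:fiber} reduces the problem for each pair of
dendriform structures to the nonvanishing of a determinant, but we have no criterion for a
triple of types $(a,b,c)$ to occur. Such a criterion would be an analogue for quadri-algebras
of the notion of real Schur root. We also do not know whether the components of
$\Split_2(A)$ are always rational, because the dimensions of the spaces $U_{uv}$ may depend
on the relative position of the two dendriform structures.

\subsection{The smooth factor}
Can one take $a=b=0$ in Theorem~\ref{T:murphy}? In other words, is every affine scheme of
finite type over $\ZZ$ a union of connected components of some $\Split_3(\ZZ^n)$?

\end{document}
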